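\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ww}{\mathcal{W}}
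\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title[Shaky bundles and the restricted Hitchin map]{Shaky bundles, wobbly divisors\\ and the restricted Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Donagi and Pantev's conjecture that wobbly and shaky bundles coincide, for every simple structure group and for each Hitchin fibre separately. Singular moduli spaces are included: all strictly semistable points are shaky, except for groups of type $A_1$ in genus two. We then show that the restriction of the Hitchin map to the space of Higgs fields on a stable bundle is dominant away from a locus of codimension at least two, and so at the general point of every wobbly divisor. For vector bundles of any rank, we compute its degree along the wobbly divisors coming from very stable components of the nilpotent cone. It falls short of the generic degree by twice the multiplicity of the component.
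\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth complex projective curve of genus $g\geq2$, and let $G$ be a simple complex group. The moduli space $\M$ of $G$-Higgs bundles on $X$ carries two Lagrangian fibrations \cite{Duke}. One is the Hitchin map $h:\M\to B$, which is proper. The other one forgets the Higgs field. It takes values in the moduli space $\N$ of $G$-bundles, and is only defined on an open set. Comparing the two has been a source of results on $\N$ ever since Beauville--Narasimhan--Ramanan \cite{BNR} used the induced rational map
\[
p_b:h^{-1}(b)\dashrightarrow \N
\]
to compute spaces of generalised theta functions.

This article is concerned with the bundles over which $p_b$ fails to be a finite cover. These are expected to be governed by nilpotent Higgs fields. After Drinfeld and Laumon \cite{Laumon}, a bundle is called very stable if it has no such field other than zero. The remaining stable bundles are called wobbly. Drinfeld predicted that they form a divisor; for vector bundles, see Pal--Pauly \cite{PalPauly} in rank two and Pal \cite{Pal} in general.

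In their approach to geometric Langlands, Donagi--Pantev \cite{DPLectures} push forward line bundles along a resolution of $p_b$. The resulting Higgs bundles on $\N$ are singular along the image of the exceptional divisor, whose points they call shaky. They conjectured that shaky and wobbly bundles are the same. Pauly--Pe\'on-Nieto \cite{PPvs} proved that a stable vector bundle $E$ is very stable exactly when the restricted Hitchin map
\[
h_E:H^0(\ad(E)\otimes K)\longrightarrow B
\]
is proper, and Zelaci \cite{Zelaci} extended this to principal bundles. Pe\'on-Nieto \cite{W=S} then proved the conjecture for smooth moduli spaces of (parabolic) vector bundles, with shakiness defined through a resolution of the map $\M\dashrightarrow\N$ on the whole moduli space. In rank two and genus two, the maps $p_b$ are described in detail by Donagi--Pantev--Simpson \cite{DPS}.

Once a bundle is known to be shaky, one would like to know how many sheets of $p_b$ escape to infinity over it. If they all do for general $b$, then $h_E$ is not dominant, and $E$ does not underlie any point of a general Hitchin fibre. For wobbly bundles of rank two, the map $h_E$ has recently been studied by Nollau \cite{Nollau}. Our results on $h_E$ are aimed at higher rank and arbitrary groups, and we claim no novelty for them in rank two.

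In this paper we prove the conjecture for all simple groups and all topological types, with no smoothness assumption. Moreover, we show that any single Hitchin fibre detects the whole wobbly locus. We also prove that, at the general point of every wobbly divisor, some sheets of a general $p_b$ remain at finite distance. For vector bundles, we count those that escape in terms of the multiplicities of Hausel--Hitchin \cite{HH}, whenever the relevant fixed points are very stable.

The paper is organised as follows. Section \ref{sec:prelim} collects the results from the literature that we use. In Section \ref{sec:shaky} we deduce from flatness of the Hitchin map that the shaky locus does not depend on the fibre (Proposition \ref{prop:indep}). We identify it with the closure of the wobbly locus in Theorem \ref{thm:shaky}, which also settles the case of strictly semistable bundles. The degree formula is Theorem \ref{thm:degree} in Section \ref{sec:degree}, and it is made explicit for generically regular nilpotent fields in Corollary \ref{cor:regular}. In Section \ref{sec:dominance} we show that failure of dominance forces a period of the Liouville form to vanish (Proposition \ref{prop:period}). This yields dominance of $h_E$ in codimension one (Theorem \ref{thm:dominance}), and implies that a general $p_b$ contracts no divisor (Corollary \ref{cor:no_contraction}). We do not classify the bundles of higher codimension for which $h_E$ is not dominant, nor do we compute the degree along the remaining wobbly divisors.

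\section{Preliminaries and notation}\label{sec:prelim}
\subsection{Higgs bundles and the Hitchin map}
Let $K$ be the canonical bundle of $X$. Let $G$ be a connected complex algebraic group with simple Lie algebra, and fix a topological type of $G$-bundles. We denote by $\Bun$ the stack of $G$-bundles of this type. It is smooth and irreducible of dimension
\[
m=(g-1)\dim G.
\]
For $E\in\Bun$, set $V_E=H^0(\ad(E)\otimes K)$. By Riemann--Roch and Serre duality,
\begin{equation}\label{eq:RR}
\dim V_E=m+h^0(\ad(E)).
\end{equation}
If $E$ is stable, then $h^0(\ad(E))=0$. The pairs $(E,\varphi)$ with $\varphi\in V_E$ form the stack $\Higgs=T^*\Bun$. We write $\theta$ for its tautological (or Liouville) one-form, and $\omega=d\theta$. Both have weight one for the $\CC^\times$-action scaling $\varphi$, and $\theta$ is the contraction of $\omega$ with the vector field generating this action.

Evaluation of basic invariant polynomials, of degrees $d_i$, defines the Hitchin map
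\[
h:\Higgs\longrightarrow B=\bigoplus_iH^0(K^{d_i}),\qquad \dim B=m.
\]
It is equivariant for the action $s\cdot(b_i)=(s^{d_i}b_i)$. Its restriction to $V_E$ is denoted by $h_E$. The moduli spaces of semistable bundles and of semistable Higgs bundles are $\N$ and $\M$ respectively. The first one is projective, the induced map $h:\M\to B$ is projective, and we let $\M_b$ be its fibre over $b$. We use the following known results.

\begin{theorem}\label{thm:known}
\
\begin{enumerate}
\item\label{it:nilp} \cite{Laumon,Faltings,Ginzburg} The nilpotent cone $h^{-1}(0)\subset\Higgs$ is Lagrangian, of pure dimension $m$.
\item\label{it:flat} \cite{Ginzburg,BD} The stack $\Higgs$ has pure dimension $2m$, and $h:\Higgs\to B$ is flat.
\item\label{it:abelian} \cite{Duke,Faltings,DPDuality} There is a dense open set $B^{reg}\subset B$ over which all Higgs bundles are stable, with automorphism group the centre of $G$. Over it, $h:\M\to B$ is a smooth Lagrangian fibration, and the connected components of its fibres are abelian varieties.
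\item\label{it:pic} \cite{BLS,BH} The group $\mathrm{Pic}(\Bun)$ has rank one.
\end{enumerate}
\end{theorem}

We will also need an elementary count. Let $P\subset G$ be a proper parabolic subgroup, with Lie algebra $\fp$ and nilradical $\fn$. At a point $E_P$, the stack of $P$-bundles has dimension
\begin{equation}\label{eq:BunP}
-\chi(E_P(\fp))=m-(g-1)\dim\fn-\deg E_P(\fn).
\end{equation}
A bundle which is not stable has such a reduction with $\deg E_P(\fn)\geq0$. Note that $\dim \fn=1$ only if $G$ has type $A_1$.

\subsection{Wobbly and shaky bundles}
\begin{definition}
A stable bundle $E$ is {\bf very stable} if $h_E^{-1}(0)=\{0\}$, and {\bf wobbly} otherwise. The set of wobbly bundles is denoted by $\bfW\subset\N$, and its closure by $\ol{\bfW}$.
\end{definition}
When $E$ is very stable, B\'ezout's theorem shows that $h_E$ is finite and surjective, of degree
\begin{equation}\label{eq:bezout}
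\delta_G=\prod_i d_i^{(2d_i-1)(g-1)}.
\end{equation}
For any stable $E$, we let $\deg h_E$ be the number of points over a general $b\in B$. It is positive if and only if $h_E$ is dominant.

Let $\M^\circ\subset\M$ be the open set of Higgs bundles with semistable underlying bundle, and let $p:\M^\circ\to\N$ be the forgetful map. Put $\M_b^\circ=\M_b\cap\M^\circ$ and $p_b=p|_{\M_b^\circ}$.

\begin{definition}\label{def:shaky}
Let $b\in B$. Let $\widehat{\M}_b$ be a projective scheme containing $\M_b^\circ$ as a dense open set, to which $p_b$ extends as a morphism. The {\bf shaky locus} $\bfS_b\subset\N$ of the fibre over $b$ is the image of $\widehat{\M}_b\setminus\M_b^\circ$.
\end{definition}
For example, $\widehat{\M}_b$ may be the closure of the graph of $p_b$ in $\M_b\times\N$. The set $\bfS_b$ is closed, and it is independent of the choice. Indeed, its complement is the largest open set over which $p_b$ is proper.

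\begin{remark}\label{rk:GLn}
For a vector bundle $E$ of rank $n$ we have
\[
H^0(\End(E)\otimes K)=H^0(K)\oplus H^0(\End_0(E)\otimes K).
\]
Up to an automorphism of the base, the Hitchin map on this space is the product of the identity of $H^0(K)$ and the restricted Hitchin map of the $\mathrm{PGL}_n$-bundle $\PP(E)$. So wobbliness of $E$ and $\deg h_E$ only depend on $\PP(E)$.
\end{remark}

\section{The shaky locus of a Hitchin fibre}\label{sec:shaky}
We begin by checking that $\M^\circ$ is a cone over $\N$, also at strictly semistable points.

\begin{lemma}\label{lm:cone}
There is a finitely generated graded $\Oo_\N$-algebra $\Aa=\bigoplus_{k\geq0}\Aa_k$ with $\Aa_0=\Oo_\N$ such that $\M^\circ=\mathrm{Spec}_\N\Aa$, the grading being that of the $\CC^\times$-action.
\end{lemma}
\begin{proof}
Let $\Higgs^\circ$ be the preimage of the semistable locus $\Bun^{ss}$. It is the relative spectrum over $\Bun^{ss}$ of the symmetric algebra of a coherent sheaf. Since $\N$ is a good moduli space for $\Bun^{ss}$, the stack $\Higgs^\circ$ has a good moduli space of the stated form \cite[Lemma 4.14, Theorem 4.16]{Alper}.

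To identify it with $\M^\circ$, we need $\Higgs^\circ$ to be a union of $S$-equivalence classes of semistable Higgs bundles. The graded object of $(E,\varphi)$ is obtained from a degree zero reduction of $E$, so its underlying bundle is semistable if $E$ is. The converse holds by openness of semistability, as the graded object is a specialisation of $(E,\varphi)$.
\end{proof}

Each fibre $p^{-1}(x)$ is thus an affine cone, whose vertex is the class of the zero Higgs field. Define
\[
\bfS=\{x\in\N\,:\,p^{-1}(x)\cap h^{-1}(0)\textrm{ contains a point other than the vertex}\}.
\]

\begin{proposition}\label{prop:indep}
For every $b\in B$ we have $\bfS_b=\bfS$.
\end{proposition}
\begin{proof}
Let $I\subset\Aa$ be the homogeneous ideal generated by the coordinates of $h$. Then $\bfS$ is the image of $\mathrm{Proj}_\N(\Aa/I)$, so it is closed, and $\Aa/I$ is a finite $\Oo_\N$-module over $U=\N\setminus\bfS$. By the graded Nakayama lemma, $(p,h):p^{-1}(U)\to U\times B$ is finite. Hence $p_b$ is finite over $U$, and $\bfS_b\subset\bfS$.

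Conversely, let $x\in\bfS$. Choose a semistable $E$ over $x$ and a nilpotent $\varphi\in V_E$ whose class is not the vertex. There is a section $f$ of some $\Aa_k$, with $k>0$, defined near $x$ and such that $f(E,\varphi)\neq0$. By Theorem \ref{thm:known}\eqref{it:flat}, the base change of $h$ along
\[
\mathbb{A}^1\longrightarrow B,\qquad s\mapsto s\cdot b
\]
is flat over $\mathbb{A}^1$. So $(E,\varphi)$ is in the closure of the part where $s\neq0$. In other words, there are a family $(E_z,\varphi_z)$ over a disc, equal to $(E,\varphi)$ at $z=0$, and a function $s(z)$ vanishing exactly at $z=0$, such that
\[
h(E_z,\varphi_z)=s(z)\cdot b.
\]
For small $z\neq0$, the point $y_z=(E_z,s(z)^{-1}\varphi_z)$ belongs to $\M_b^\circ$. As $z\to0$ we have $p_b(y_z)\to x$, whereas $f(y_z)=s(z)^{-k}f(E_z,\varphi_z)$ is unbounded. Thus $p_b$ is not proper over any neighbourhood of $x$.
\end{proof}

The sets $\bfS$ and $\bfW$ have the same stable points, since any Higgs bundle with stable underlying bundle is stable. At strictly semistable points there is a difficulty: nilpotent Higgs fields always exist, but the obvious ones are $S$-equivalent to zero. We get around it by means of Drinfeld's purity statement, which we need on the whole stack. The proof is an application of the classical resultant.

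\begin{lemma}\label{lm:purity}
The locus $\Ww\subset\Bun$ of bundles admitting a non zero nilpotent Higgs field is closed of pure codimension one.
\end{lemma}
\begin{proof}
Let $T\to\Bun$ be a smooth morphism with $T$ affine and irreducible. After shrinking $T$, the cohomology of the bundles $\ad(E_t)\otimes K$ is computed by a complex $\Oo_T^{a}\to\Oo_T^{c}$, with $a-c=m$. The pullback of $\Higgs$ to $T$ is then cut out in $T\times\mathbb{A}^a$ by $c$ linear forms. The $m$ coordinates of $h$ are homogeneous functions on it, so they lift to homogeneous polynomials with coefficients in $\Oo(T)$.

We obtain $a$ forms in $a$ variables, whose common zeros are the nilpotent Higgs fields. So the preimage of $\Ww$ is the zero set of their resultant, an element of $\Oo(T)$. This element is not zero, because the projectivised nilpotent cone over $T$ has dimension at most $\dim T-1$ by Theorem \ref{thm:known}\eqref{it:nilp}.
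\end{proof}

\begin{theorem}\label{thm:shaky}
For every $b\in B$ we have $\bfS_b=\ol{\bfW}$, and this set is of pure codimension one in $\N$. Moreover:
\begin{enumerate}
\item\label{it:boundary} If $g\geq3$ or $G$ is not of type $A_1$, then $\bfS_b$ is the union of $\bfW$ and the strictly semistable locus.
\item\label{it:kummer} If $g=2$ and $G=\mathrm{SL}_2$, then $\bfS_b$ is a union of sixteen planes in $\N\cong\PP^3$. In particular, the general strictly semistable point is not shaky.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:indep} we may replace $\bfS_b$ by $\bfS$. Since $\bfS$ is closed, it contains $\ol{\bfW}$, which has pure codimension one by Lemma \ref{lm:purity}. Only strictly semistable points remain to be examined.

Let us prove \eqref{it:boundary}. A strictly semistable $E$ has a reduction $E_P$ with $\deg E_P(\fn)=0$. Then
\[
\chi(E_P(\fn)\otimes K)=(g-1)\dim\fn>0,
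\]
so $E\in\Ww$. By \eqref{eq:BunP}, the bundles that are not stable have codimension at least two in $\Bun$. So, by Lemma \ref{lm:purity}, the general point of each component of $\Ww$ is stable. It follows that the class of $E$ lies in $\ol{\bfW}$.

Assume now that $g=2$ and $G=\mathrm{SL}_2$. By \cite{NR}, $\N\cong\PP^3$, the strictly semistable points form the Kummer quartic, and
\[
\Pi_\kappa=\{E\in\N\,:\,H^0(E\otimes\kappa)\neq0\}
\]
is a plane for each of the sixteen theta characteristics $\kappa$. Let $\varphi\neq0$ be a nilpotent Higgs field on a semistable $E$, with kernel $L$. It is given by a section of $L^2K$, so $\deg L$ is $0$ or $-1$. In the first case, $(E,\varphi)$ is $S$-equivalent to $(E,0)$. In the second one, $L^{-1}$ is a theta characteristic. Hence $\bfS\subset\bigcup_\kappa\Pi_\kappa$. Conversely, the general $E\in\Pi_\kappa$ is stable and has $\kappa^{-1}$ as a subbundle. It carries the nilpotent field $E\twoheadrightarrow\kappa\cong\kappa^{-1}K\hookrightarrow E\otimes K$. So $\bigcup_\kappa\Pi_\kappa\subset\ol{\bfW}$, which proves \eqref{it:kummer} and the equality $\bfS=\ol{\bfW}$.

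Finally, let $g=2$ and $G=\mathrm{PGL}_2$. Bundles of even degree lift to $\mathrm{SL}_2$, and the same argument shows that both $\bfS$ and $\ol{\bfW}$ are the image of $\bigcup_\kappa\Pi_\kappa$. In odd degree there are no strictly semistable bundles.
\end{proof}

\section{The degree along wobbly divisors}\label{sec:degree}
By a wobbly divisor we mean an irreducible component of $\bfW$. In this section we work with vector bundles of rank $n$ and degree $d$ (cf. Remark \ref{rk:GLn}). Let $\N^s(n,d)$ and $\M^s(n,d)$ be the smooth moduli spaces of stable bundles and of stable Higgs bundles, of dimensions $r=n^2(g-1)+1$ and $2r$. The number \eqref{eq:bezout} is now
\[
\delta_n=\prod_{i=2}^n i^{(2i-1)(g-1)}.
\]

We recall some notions from \cite{HH}. Let $\Ee\in\M^s(n,d)$ be a $\CC^\times$-fixed point. The form $\omega$ pairs the subspaces of $T_\Ee\M^s(n,d)$ of weights $w$ and $1-w$, so the positive weights span a subspace of dimension $r$. The set $\Ee^+$ of points with limit $\Ee$ at zero is equivariantly isomorphic to this subspace. The fixed point is called very stable if $\Ee^+\cap h^{-1}(0)=\{\Ee\}$. In that case the restriction $h_\Ee$ of $h$ to $\Ee^+$ is finite. Its degree $\mu(\Ee)$ is the multiplicity of the component of the nilpotent cone through $\Ee$ \cite[\S5]{HH}.

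\begin{lemma}\label{lm:line}
Let $D\subset\N^s(n,d)$ be a wobbly divisor, and let $E\in D$ be general. Then the nilpotent Higgs fields on $E$ form a line, namely the conormal line to $D$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be an irreducible component of the set of non zero nilpotent fields over $D$, and assume that it dominates $D$. It is $\CC^\times$-invariant, so it has dimension at least $r$. It is therefore dense in a component of the nilpotent cone, and Lagrangian \cite{Laumon}. By invariance, $\theta$ vanishes on its smooth locus. By generic smoothness of $\Lambda\to D$, this says that its general point is conormal to $D$.
\end{proof}

\begin{lemma}\label{lm:weight}
Let $\Ee=(F,\varphi)$ be a stable fixed point with $\varphi\neq0$. Then $-1$ is a weight of $T_\Ee\M^s(n,d)$.
\end{lemma}
\begin{proof}
There is a grading $\End(F)=\bigoplus_kU_k$ with $\varphi\in H^0(U_1\otimes K)$ \cite{Simpson}. The space of weight $-1$ is
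\[
\HH^1\big(U_1\stackrel{\ad(\varphi)}{\longrightarrow}U_2\otimes K\big).
\]
It contains $H^1(U)$, where $U\subset U_1$ is the kernel of $\ad(\varphi)$. Now $U\neq0$, as it contains the image of $\varphi:K^{-1}\to U_1$. Also, $U$ is a Higgs subbundle of $(\End(F),\ad(\varphi))$, which is semistable of degree zero \cite[\S3]{Simpson}. So $\deg U\leq0$, and $h^1(U)>0$ by Riemann--Roch.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $D\subset\N^s(n,d)$ be a wobbly divisor, let $E\in D$ be general, and let $\varphi_0\neq0$ be a nilpotent Higgs field on $E$. Assume that $\Ee=\lim_{c\to\infty}(E,c\varphi_0)$ is a very stable fixed point. Then
\[
\deg h_E=\delta_n-2\mu(\Ee).
\]
\end{theorem}
\begin{proof}
Let $t$ be a local equation of $D$ at $E$. Let $C\subset\N^s(n,d)$ be a smooth irreducible algebraic curve through $E$, transverse to $D$ there, and write $E_t$ for its points near $E$. Fix a general $b$. For small $t\neq0$, the bundle $E_t$ is very stable and $h_{E_t}^{-1}(b)$ consists of $\delta_n$ points. Since $b$ is a regular value of $h_E$, exactly $\deg h_E$ of them stay bounded as $t\to0$. We have to show that the others are $2\mu(\Ee)$ in number.

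The limit directions of unbounded solutions are nilpotent, hence equal to $[\varphi_0]$ by Lemma \ref{lm:line}. On $T^*\N^s(n,d)|_C$, and locally around $E$, choose a fibrewise linear function $\tau$ with $\tau(\varphi_0)=1$. Let $\Sigma=\{\tau=1\}$. This is a manifold of dimension $r$, transverse at $\varphi_0$ to the conormal bundle $\Lambda$ of $D$. To a solution $\varphi$ we attach $s=\tau(\varphi)^{-1}$ and $\psi=s\varphi$. In this way, the unbounded solutions over $E_{t_0}$ correspond to the pairs
\begin{equation}\label{eq:pairs}
(\psi,s)\in\Sigma\times\CC^\times\textrm{ close to }(\varphi_0,0),\qquad h(\psi)=s\cdot b,\qquad t(\psi)=t_0.
\end{equation}

\underline{Step 1:} coordinates. Linearise the action in a holomorphic chart centred at $\Ee$. Let $z=(z_1,\dots,z_r)$ be the coordinates of positive weights $w_1,\dots,w_r$, and let $u$ be the remaining ones. We may assume from the start that $\varphi_0$ is large enough for all $(E,c\varphi_0)$ with $|c|\geq1$ to be in the chart. Then all coordinates of weight $\geq0$ vanish at $\varphi_0$. The manifold $\{z=0\}$ has dimension $r$ and lies in the nilpotent cone. So it agrees with $\Lambda$ near $\varphi_0$, and $z$ is a system of coordinates on $\Sigma$ centred at $\varphi_0$.

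The points whose limit at infinity lies in the same component of stable fixed points as $\Ee$ form an irreducible affine fibration of total dimension $r$ over that component. It thus shares a dense open set with $\Lambda$. As $E$ is general, Lemma \ref{lm:weight} implies that some coordinate of weight $-1$ is non zero at $\varphi_0$.

\underline{Step 2:} the equation $h(\psi)=s\cdot b$. Consider a monomial in $(u,z)$ of total weight $i$. Its weight in $z$ is at least $i$, with equality only if it involves no coordinate of negative weight. Hence, coordinate by coordinate,
\[
h|_\Sigma(z)=h_\Ee(z)+(\textrm{terms of higher weight in }z).
\]
Since $h_\Ee^{-1}(0)=\{0\}$, the solutions of $h(\psi)=s\cdot b$ near $(\varphi_0,0)$ have the form $z=s\cdot\zeta$ with $\zeta$ bounded. In terms of $\zeta$ the equation reads $h_\Ee(\zeta)+O(s)=b$. As $b$ is a regular value of $h_\Ee$, it has exactly $\mu(\Ee)$ solutions $\zeta_k(s)$, each holomorphic at $s=0$.

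\underline{Step 3:} the equation $t(\psi)=t_0$. Since $\theta$ has weight one, at the points of $\{z=0\}$ it takes the form
\[
\theta=\sum_j a_j(u)\,dz_j,\qquad a_j\textrm{ of weight }1-w_j.
\]
If $w_j=1$, then $a_j$ only depends on the coordinates of weight zero. So it is identically zero, because $\theta$ vanishes at fixed points. If $w_j=2$, then $a_j(\varphi_0)=\pm\omega_\Ee(v,\partial_{z_j})$, where $v$ is the vector formed by the coordinates of weight $-1$ of $\varphi_0$. By Step 1, $v\neq0$, so at least one of these numbers is non zero.

Now $\varphi_0$ is conormal to $D$, so at $\varphi_0$ the form $dt$ is a non zero multiple of $\theta$. Therefore
\[
t|_\Sigma(z)=q(z)+(\textrm{terms of weight at least three}),
\]
where $q$ is a non zero polynomial of weight two. As $b$ is general, $q(\zeta_k(0))\neq0$ for all $k$. Thus $t(s\cdot\zeta_k(s))$ vanishes to order exactly two at $s=0$, and each $k$ contributes two pairs to \eqref{eq:pairs}.
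\end{proof}

\begin{corollary}\label{cor:regular}
Let $D$ be a wobbly divisor whose general point $E$ has a generically regular nilpotent field $\varphi_0$. Let $L_i=\Ker(\varphi_0^i)/\Ker(\varphi_0^{i-1})$, and let $m_i$ be the number of zeros of the induced map $L_{i+1}\to L_iK$. Then
\[
\deg h_E=\prod_{i=2}^n i^{(2i-1)(g-1)}-2\prod_{i=1}^{n-1}\binom{n}{i}^{m_i}.
\]
\end{corollary}
\begin{proof}
The only invariant subbundles of the graded Higgs bundle $\bigoplus L_i$ are the $L_1\oplus\dots\oplus L_i$. They have the same slopes as the subbundles $\Ker(\varphi_0^i)\subset E$. So the graded object is stable, and it is the limit $\Ee$. By Step 1 above, which does not use very stability, $\Ee$ is general in its fixed point component. Hence the zeros of the maps $L_{i+1}\to L_iK$ are simple and pairwise distinct. Such a fixed point is very stable \cite[Theorem 4.16]{HH}, with $\mu(\Ee)=\prod_i\binom{n}{i}^{m_i}$ \cite[\S5]{HH}.
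\end{proof}

\begin{example}\label{ex:genus2}
In rank two, Corollary \ref{cor:regular} applies to all wobbly divisors. If moreover $g=2$, stability of $E$ forces $m_1\leq1$. So $\delta_2=8$, and $\deg h_E$ equals $6$ in even degree and $4$ in odd degree.
\end{example}

\section{Dominance in codimension one}\label{sec:dominance}
We return to an arbitrary simple group. Here we make no assumption on fixed points, and use the periods of $\theta$ instead. Let
\[
Z=\Big\{b\in B^{reg}\,:\,\int_\gamma\theta=0\textrm{ for some }0\neq\gamma\in H_1(A,\ZZ)\Big\},
\]
where $A$ runs over the connected components of $\M_b$.

\begin{lemma}\label{lm:measure}
The set $Z$ has Lebesgue measure zero.
\end{lemma}
\begin{proof}
Over a ball in $B^{reg}$, each class $\gamma\neq0$ defines a holomorphic function $a_\gamma(b)=\int_\gamma\theta$, a classical action variable. If $\tilde v$ is a lift of $v\in T_bB$ along the fibre, then $da_\gamma(v)=\int_\gamma\iota_{\tilde v}\omega$. As $v$ varies, $\iota_{\tilde v}\omega$ runs over all holomorphic one-forms on $A$. Hence $da_\gamma\neq0$. So $Z$ is locally a countable union of hypersurfaces.
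\end{proof}

The first part of the next proof is the standard fact that a Lagrangian submanifold meets the fibres of a Lagrangian fibration linearly, wherever the intersection has constant rank.

\begin{proposition}\label{prop:period}
Let $E$ satisfy $h^0(\ad(E))=0$, and let $\varphi\in V_E$ be such that $b=h_E(\varphi)\in B^{reg}$. Assume that $dh_E$ has constant rank $m-e$ near $\varphi$, with $e>0$. Then $b\in Z$.
\end{proposition}
\begin{proof}
A small neighbourhood $V$ of $\varphi$ in $V_E$ is a Lagrangian submanifold of $\M$ on which $\theta$ vanishes. It submerses onto a submanifold $Y\subset B$ of codimension $e$. Let $A$ be the component of $\M_b$ containing $(E,\varphi)$, which we take as its origin. Hamiltonian vector fields identify $\mathrm{Lie}(A)$ with $T_b^*B$. Let $\fa\subset \mathrm{Lie}(A)$ be the annihilator of $T_bY$. Since $V$ and $A$ are Lagrangian, at every point of the $e$-dimensional manifold $V\cap A$ we have
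\[
T(V\cap A)=TV\cap TA=(TV+TA)^{\perp}=\big(dh^{-1}(T_bY)\big)^\perp=\fa.
\]
So, near the origin, $V\cap A$ is a piece of the subgroup $\exp(\fa)$.

On the other hand, $V\cap A$ is a piece of the algebraic variety $h_E^{-1}(b)$. So its germ at the origin has Zariski closure of dimension $e$ in $A$. This closure contains all of $\exp(\fa)$ by analytic continuation. It follows that $\exp(\fa)$ is an abelian subvariety of dimension $e>0$. The form $\theta|_A$ is holomorphic, hence translation invariant, and it vanishes on $\fa\subset TV$. So its period is zero on every class in $H_1(\exp(\fa),\ZZ)\subset H_1(A,\ZZ)$.
\end{proof}

To apply this over a divisor $D$, we need to know that general Hitchin fibres contain Higgs bundles lying over the general point of $D$. We use the following estimate, which is essentially in \cite[Theorem II.6]{Faltings} and \cite[\S2.10]{BD}. We include a proof for completeness.

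\begin{lemma}\label{lm:aut}
Assume that $g\geq3$ or that $G$ is not of type $A_1$. Then the locus of $(E,\varphi)\in\Higgs$ with $h^0(\ad(E))\neq0$ has dimension at most $2m-2$.
\end{lemma}
\begin{proof}
By \eqref{eq:RR}, it is enough to show that the pairs $(E,x)$ with $0\neq x\in H^0(\ad(E))$ form a stack of dimension at most $m-2$. The invariant polynomials of $x$ are constant on $X$. So its semisimple part is everywhere conjugate to a fixed element $\sigma$, and it reduces $E$ to the centraliser $L$ of $\sigma$, a Levi subgroup. The nilpotent part is a section $\nu$ of $E_L(\fl)$.

Let $\fl=\bigoplus\fl_i$ be the Jacobson--Morozov grading of the generic value of $\nu$, and let $Q\subset L$ be the parabolic subgroup with Lie algebra $\fl_{\geq0}$. Then $\nu$ defines a reduction $E_Q$ at the generic point, hence over $X$, and $\nu\in H^0(E_Q(\fl_{\geq2}))$. The deformation complex of $(E_Q,\nu)$ is
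\[
\ad(\nu):E_Q(\fl_{\geq0})\longrightarrow E_Q(\fl_{\geq2}).
\]
It is generically surjective, so its $\HH^2$ vanishes. These pairs thus form a smooth stack of dimension
\[
(g-1)(\dim\fl_0+\dim\fl_1)-\deg F_1,
\]
where $F_i=E_Q(\fl_{\geq i}/\fl_{\geq i+1})$. The map $\ad(\nu):F_1^*\cong F_{-1}\to F_1$ is generically bijective, so $\deg F_1\geq0$. Moreover, $\dim\fl_0+\dim\fl_1$ is the dimension of the centraliser in $\fl$ of the generic value of $\nu$.

If $L=G$, then $\nu\neq0$, its centraliser has codimension at least two, and we get at most $m-2(g-1)$. Otherwise, let $\fn$ be the nilradical of a parabolic subalgebra with Levi factor $\fl$. The element $\sigma$ moves in the centre of $\fl$, whose dimension is at most $\dim\fn$. We get at most
\[
(g-1)\dim L+\dim\fn=m-(2g-3)\dim\fn\leq m-2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:horizontal}
Assume that $g\geq3$ or that $G$ is not of type $A_1$. Let $D\subset\Bun$ be a prime divisor, and let $\Higgs_D$ be its preimage in $\Higgs$. Then $\Higgs_D$ is irreducible and dominates $B$.
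\end{lemma}
\begin{proof}
As $D$ is Cartier, every component of $\Higgs_D$ has dimension at least $2m-1$. By Lemma \ref{lm:aut}, it meets the open set where $h^0(\ad(E))=0$. There $\Higgs\to\Bun$ is a vector bundle, so $\Higgs_D$ is irreducible.

Choose a prime divisor $D'\neq D$. By Theorem \ref{thm:known}\eqref{it:pic}, there is a rational function $f$ on $\Bun$ with divisor $a'D'-aD\neq0$. Regular functions on $\Bun$ are constant, since $\N$ is projective. So, after inverting $f$ if necessary, $a$ and $a'$ are positive. Thus $f$ is regular and non constant on $\Bun\setminus D$.

Suppose that $\Higgs_D$ does not dominate $B$, and take $b\in B^{reg}$ outside its image. Then $f$ defines a regular function on the projective variety $\M_b$, which takes finitely many values. But every very stable bundle underlies a point of $\M_b$, and such bundles are dense in $\Bun$ by Lemma \ref{lm:purity}. So $f$ is constant, a contradiction.
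\end{proof}

\begin{theorem}\label{thm:dominance}
Let $G$ be any simple group and let $g\geq2$. The stable bundles $E$ for which $h_E$ is not dominant form a closed subset of codimension at least two of the stable locus. In particular, $h_E$ is dominant and generically finite for the general point $E$ of every wobbly divisor.
\end{theorem}
\begin{proof}
Over the stable locus, dominance means that the Jacobian determinant of $h_E$ is not identically zero, which is an open condition. If $g=2$ and $G$ has type $A_1$, the result follows from Example \ref{ex:genus2} and Remark \ref{rk:GLn}, since $h_E$ is finite outside the wobbly divisors.

In the remaining cases, let $D\subset\Bun$ be a prime divisor whose general point is stable, and suppose that $h_E$ is not dominant for any stable $E\in D$. Let $\Omega\subset\Higgs_D$ be the set of $(E,\varphi)$ with $E$ stable at which the rank of $dh_E$ is as large as possible. It is open and non empty. By Lemma \ref{lm:horizontal}, $h(\Omega)$ contains a dense Zariski open subset of $B$. But $h(\Omega)\cap B^{reg}\subset Z$ by Proposition \ref{prop:period}. This contradicts Lemma \ref{lm:measure}.
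\end{proof}

\begin{corollary}\label{cor:no_contraction}
Assume that $g\geq3$ or that $G$ is not of type $A_1$, and let $b\in B$ be general. Then the rational map $p_b:\M_b\dashrightarrow\N$ contracts no divisor, and its indeterminacy locus is exactly $\M_b\setminus\M_b^\circ$. In particular, the exceptional locus of any resolution of $p_b$ which is an isomorphism over the domain of definition has image $\ol{\bfW}$.
\end{corollary}
\begin{proof}
Consider the pairs $(E,\varphi)$ such that either $E$ is not stable, or $\varphi$ is not isolated in its fibre of $h_E$. We claim that they have codimension at least two in $\Higgs$. By Lemma \ref{lm:aut}, we may work over the open set where $\Higgs\to\Bun$ is a vector bundle. Bundles which are not stable have codimension at least two by \eqref{eq:BunP}. For stable $E$, non isolated points only occur if $E$ is wobbly. For $E$ general in a wobbly divisor, they form a proper closed subset of $V_E$ by Theorem \ref{thm:dominance}. The claim follows. So $p_b$ is defined and quasi-finite outside a closed subset of codimension at least two of $\M_b$.

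Suppose that $p_b$ extends to a neighbourhood $U$ of a point of $\M_b\setminus\M_b^\circ$. We may take $U$ to be affine, with image inside an affine open set $U'\subset\N$. Then $U\cap\M_b^\circ=U\cap p^{-1}(U')$ is affine by Lemma \ref{lm:cone}. Its complement in the smooth variety $U$ is non empty of codimension at least two, which is impossible by Hartogs' theorem. The last assertion now follows from Theorem \ref{thm:shaky}.
\end{proof}

\end{document}
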